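\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1.}}{\hfill\qed\medskip}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\Im{\operatorname{Im}}
\def\lev{\operatorname{lev}}

\begin{document}
\title[Stretched exponential complexity of spy billiards]{Stretched exponential complexity of polygonal billiards with spy mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the complexity of a polygonal billiard with one-sided mirrors is at most $\exp(Cn^{d/(d+1)}\log n)$, where $d$ is the rank of its group of angles. In particular it is polynomial for every rational table. We also construct a table whose complexity exceeds $2^{n^c}$ for infinitely many $n$, where $c>0$.
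\end{abstract}
\maketitle

\section{Introduction}

\subsection{Tables with one-sided mirrors}
A \emph{table} is a polygon $Q$ together with finitely many segments in $Q$, called one-sided mirrors or \emph{spy mirrors}. Mirrors may cross but not overlap. Each has a reflecting face and a transparent face. A particle travels in a straight line, is reflected specularly by the sides of $Q$ and by the reflecting faces, and keeps its course when it arrives at a transparent face. Orbits which meet a corner of $Q$, an end of a mirror or a crossing point are discarded. Two orbits can merge at a mirror, so the dynamics is not invertible. An orbit is coded by the sides and faces at which it arrives, and the \emph{complexity} $p(n)$ is the number of words of length $n$ in these codes.

Spy mirrors go back to Boshernitzan and Kornfeld \cite{BK}. Skripchenko and Troubetzkoy \cite{ST} proved that every table has zero topological entropy, that is, $\log p(n)=o(n)$. Their proof uses the variational principle and gives no rate. They obtained rates for three special families: $O(n^4)$ for rational symmetric tables, $O(e^{n^\varepsilon})$ for symmetric tables built from a typical triangle, and $O(n^{k+4})$ for the square with $k$ vertical mirrors.

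This article gives a rate for every table and shows that a rate of this kind is the best one can have. The two results are stated in the next two subsections.

\subsection{A rate for zero entropy}
The \emph{rank} $d$ of a table is the rank of the subgroup of $\R/\pi\Z$ generated by the angles between its sides and mirrors. It is smaller than the total number of sides and mirrors. The table is \emph{rational} if $d=0$.

\begin{theorem}\label{upper}
For every table of rank $d$ there is a constant $C$ such that
$$\log p(n)\le C\,n^{d/(d+1)}\log n\qquad\text{for all } n\ge2 .$$
\end{theorem}

\begin{corollary}
Every rational table has polynomially bounded complexity.
\end{corollary}

No symmetry or Diophantine condition is assumed. In the three special families the bounds of \cite{ST} are more precise than ours. Outside them we know of no earlier rate for the total complexity of tables with mirrors.

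For polygons without mirrors, zero entropy is due to Katok \cite{K}; see also \cite{GKT,GH}, and \cite{Bu} for piecewise isometries. The complexity is cubic for rational polygons \cite{M,CHT}, is $O(e^{n^\varepsilon})$ for almost every triangle \cite{Sch}, and has growth exponent $3$ along a subsequence for generic polygons \cite{KNT}.

\subsection{Tables of large complexity}
These results suggest that the complexity of a table might always be polynomial. This is false.

\begin{theorem}\label{lower}
There is a constant $c>0$ with the following property. In any polygon one can place finitely many disjoint spy mirrors so that
$$p(n)\ge 2^{\,n^{c}}\qquad\text{for infinitely many } n .$$
\end{theorem}

Thus $\limsup\,(\log\log p(n))/\log n$ is less than $1$ for every table and is positive for some tables. We do not determine its largest possible values, and the lower bound is proved only along a sparse sequence. The construction depends on merging orbits, so it says nothing about polygons without mirrors.

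The proof of Theorem \ref{lower} makes the billiard carry out a computation. Wiring a finite automaton with mirrors is an idea from the theory of ray tracing \cite{RTY}; see \cite{AJMS,MR} for recent versions. The universal constructions in those papers use curved or moving elements, whereas only isometries are available here. We also use the induction of Bruin and Troubetzkoy \cite{BT} for interval translation maps, and two facts about computation in logarithmic space, which are stated in Section \ref{reader}. The table is a limit of successive approximations, in the manner of \cite{ZK}.

\section{The proof of the upper bound}

In this section $c$ and $C$ are positive constants depending only on the table, and $n$ is large.

\subsection{Unfolding and cells}
Triangulate $Q$ so that each mirror is a union of edges, and let $D$ be the largest diameter of a triangle. An orbit unfolds to an oriented line crossing a chain of triangles $\Delta_1,\Delta_2,\dots$. The line enters $\Delta_t$ through an edge $E_{t-1}$ and leaves through an edge $E_t$. Let $z_t$ be the vertex of $\Delta_t$ opposite $E_{t-1}$, and let $w_t\in\{\mathsf L,\mathsf R\}$ record on which side of the line it lies.

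Fix $\Delta_1$ and $E_0$; there are finitely many choices. The forward motion is deterministic, so $w_1\dots w_t$ determines the chain up to $\Delta_{t+1}$. It also designates a left and a right endpoint of each of $E_0,\dots,E_t$. The \emph{cell} $P_t$ is the set of oriented lines having all the left endpoints on their left and all the right endpoints on their right. Such lines cross $E_0,\dots,E_t$ in this order. A word is \emph{admissible} if its cell is not empty. Different words of the same length have disjoint cells.

Each billiard word is realized by an open set of orbits, hence by one which avoids the vertices of the triangulation. Between two collisions an orbit crosses each triangle at most once. It therefore suffices to prove the bound of Theorem \ref{upper} for the number of admissible words of length $n$.

\begin{lemma}\label{chain}
There is an integer $K$ such that the following hold for every nonempty cell $P_t$.
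\begin{enumerate}
\item If $s+K\le s'\le t$, then on any line of $P_t$ the projection of $z_{s'}$ lies at least $D$ beyond that of $z_s$.
\item A left vertex and a right vertex of the chain are at distance at least $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consecutively crossed edges with a common endpoint sweep out an angle less than $\pi$, so their number is bounded. When the common endpoint changes, the edges $E_s$ and $E_{s+2}$ are disjoint, and hence at distance at least $c$. So for a suitable $K$ the line advances by at least $3D$ between $E_s$ and $E_{s+K}$. Since $z_s$ is within $D$ of the crossing point on $E_s$, this gives (1).

Give the endpoints of $E_0$ the index $0$. The same argument gives (2) when the indices differ by at least $K$. Otherwise the two points are distinct vertices of a chain of at most $K$ triangles, and there are finitely many such chains up to isometry.
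\end{proof}

Write $(y,\theta)$ for the line $\{z:\Im(ze^{-i\theta})=y\}$ with direction $\theta$, and put the origin in $\Delta_1$. Let $\mu(P)$ be the area of a cell in these coordinates, and $\omega(P)$ the length of its set of directions.

\begin{lemma}\label{fat}
Let $P=P_t$ be nonempty, with $t\le n$. Then $P$ is connected and
$$c\,\omega(P)^2\le\mu(P)\le Cn\,\omega(P)^2 .$$
If a point $z$ with $|z|\le Dn$ lies on one line of $P$, then it is within $Cn\,\omega(P)$ of every line of $P$.
\end{lemma}

\begin{proof}
We have $P=\{r(\theta)<y<l(\theta)\}$, where $l$ is the minimum of $\Im(ze^{-i\theta})$ over the left vertices and $r$ is the maximum over the right vertices. The difference $h=l-r$ is the minimum of the sinusoids $\Im((z-z')e^{-i\theta})$, with $z$ left and $z'$ right. Hence $\{h>0\}$ is an arc of length $\omega\le\pi$, on which $h$ is concave, and $h$ vanishes at its ends.

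The functions $l$, $r$ and $\Im(ze^{-i\theta})$ are $Dn$-Lipschitz. So $y$ varies by at most $Cn\omega$ on $P$. This gives the upper bound and the last assertion.

By Lemma \ref{chain}(2), $h^2+h'^2\ge c^2$ almost everywhere. Thus either $\max h\ge c/2$, or $|h'|\ge c/2$ almost everywhere on the arc. In both cases $\max h\ge c\omega/2\pi$. Concavity gives $\mu(P)\ge\frac12\omega\max h$.
\end{proof}

\subsection{Areas of triangles}
A time $t$ is \emph{free} for a word if both one-letter extensions of $w_1\dots w_{t-1}$ are admissible. In that case some line of $P_{t-1}$ passes through $z_t$, by connectedness.

\begin{lemma}\label{three}
Let $s_1<s_2<s_3\le n$ be free times of an admissible word, with gaps at least $K$, and suppose that $w_{s_1}=w_{s_3}\ne w_{s_2}$. Let $A$ be twice the area of the triangle $z_{s_1}z_{s_2}z_{s_3}$. Then
$$c\,\omega(P_{s_3})\le A\le Cn^2\omega(P_{s_1-1}).$$
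\end{lemma}

\begin{proof}
Each of the three points lies on a line of $P_{s_1-1}$. By Lemma \ref{fat} they lie in a strip of width $Cn\,\omega(P_{s_1-1})$, which gives the upper bound.

Now take any line of $P_{s_3}$ as the horizontal axis, and write $z_{s_i}=(x_i,y_i)$. The sign of $y_2$ is opposite to those of $y_1$ and $y_3$. By Lemma \ref{chain}(1),
$$A=(x_3-x_2)|y_1-y_2|+(x_2-x_1)|y_3-y_2|\ge D|y_1-y_2| .$$
Since $x_2-x_1\ge D$, the line makes an angle at most $A/D^2$ with the fixed vector $z_{s_2}-z_{s_1}$.
\end{proof}

Put $m=\lceil n^{1/(d+1)}\rceil$. Let $\A$ be the set of nonzero numbers which are twice the area of a triangle $z_{s_1}z_{s_2}z_{s_3}$ in some chain, with $s_1<s_2<s_3\le s_1+m$. The \emph{level} of $x>0$ is $\lev x=\lfloor\log_n x\rfloor$.

\begin{lemma}\label{scales}
The elements of $\A$ have at most $Cm^d$ different levels.
\end{lemma}

\begin{proof}
Make one side of $Q$ horizontal, and move the chain so that $\Delta_{s_1}$ is a triangle of the table. The next $m$ triangles are images of triangles of the table under products of at most $m$ reflections. So their edge vectors have the form $gw$, where $w$ lies in a fixed finite set and $g$ is a product of at most $m$ numbers $e^{\pm2i\phi}$, with $\phi$ the direction of a side or mirror. These numbers generate an abelian group of rank $d$. Hence the determinant $\Im(\bar gg'\bar ww')$ of two edge vectors takes only $N\le Cm^d\le Cn$ values. The difference of two of the vertices is a sum of at most $m+1$ edge vectors. Every element of $\A$ is therefore an integer combination of these $N$ values, with coefficients at most $4n^2$ in absolute value.

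Suppose that $\A$ has $10N$ levels. Then it contains $5N$ elements whose successive ratios are at least $n$. Their $n^{5N}$ combinations with coefficients in $\{0,\dots,n-1\}$ are distinct. Each is a combination of the $N$ values with coefficients at most $20Nn^3$ in absolute value. So $n^5\le40Nn^3+1$, which is false for large $n$.
\end{proof}

\subsection{Counting the words}\mbox{}

\begin{proofof}{Theorem \ref{upper}}
Call an integer \emph{critical} if it is within $3$ of the level of an element of $\A$. Partition $\Z$ into critical singletons and maximal intervals of non-critical integers. By Lemma \ref{scales} there are at most $Cm^d$ classes.

Along an admissible word of length $n$, the sequence $\lev\omega(P_t)$ is non-increasing. So $\{0,\dots,n\}$ can be cut into at most $C(m^d+n/m)$ intervals $[t_0,t_1]$ such that $t_1-t_0\le m$ and the class of $\lev\omega(P_t)$ is constant on each. For each interval we record its endpoints, whether its class is critical, and the letter $w_{t_0}$. This takes $n^C$ choices per interval. We claim that, given these data and $w_1\dots w_{t_0}$, there are at most $n^C$ possibilities for $w_{t_0+1}\dots w_{t_1}$.

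If the class is critical, then $\omega(P_{t_1})\ge\omega(P_{t_0})/n$. Lemma \ref{fat} gives $\mu(P_{t_1})\ge\mu(P_{t_0})/Cn^3$. The possible cells $P_{t_1}$ are disjoint subsets of $P_{t_0}$, so there are at most $Cn^3$ of them.

Now let the class be non-critical. Suppose that $(t_0,t_1]$ contained three free times which are congruent modulo $K$ and carry alternating letters. Lemma \ref{three} would give $A\in\A$ with
$$\lev\omega(P_{t_1})-1\le\lev A\le\lev\omega(P_{t_0})+3 .$$
Some integer between the two levels of $\omega$ would then be critical, a contradiction. So within each residue class modulo $K$, the letter used at free times changes at most once. Record the first such letter and the time of the change, for which there are at most $(2n+2)^K$ choices in all. These determine the letters one after another, because the preceding letters tell us whether a time is free, and force the letter if it is not.

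This proves the claim. The number of admissible words is thus at most $n^{C(m^d+n/m)}\le n^{Cn^{d/(d+1)}}$.
\end{proofof}

\section{The proof of the lower bound}

Section \ref{auto} shows that spy mirrors can implement any finite automaton acting on lines. Section \ref{reader} describes a single automaton which has $2^M$ itineraries of length polynomial in $M$, provided that its angles and lengths are tuned to $M$. These angles tend to zero as $M$ grows, while the angles of a table are fixed. Sections \ref{turn} and \ref{simul} overcome this by producing arbitrarily small turns from fixed ones.

\subsection{Automata acting on lines}\label{auto}
We call $y$ the \emph{height} of the line $(y,\theta)$, $\theta$ its \emph{heading}, and $Y=y/\cos\theta$ its \emph{intercept}. Orientation-preserving changes of orthonormal frame act on lines as the group $G$ of maps
$$g(y,\theta)=(y+\ell\sin\theta+a\cos\theta,\ \theta+\beta).$$
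Keeping only one of the parameters gives the \emph{advance} $F_\ell$, the \emph{shift} $S_a$ and the \emph{turn} $R_\beta$. The advance adds $\ell\tan\theta$ to the intercept, and the shift adds $a$.

The \emph{length} of $g$ at a line is $\ell\cos\theta-a\sin\theta$, the derivative of the new height with respect to $\theta$. Lengths add under composition. If $g$ fixes $(0,v)$ and has length $L$ there, then $g=R_vF_LR_{-v}$.

An \emph{automaton} is a finite directed graph in which each state $s$ has either one outgoing arrow, or two arrows $s^+$ and $s^-$. In the second case $s$ is a \emph{test}. A \emph{labelling} assigns an element of $G$ to each arrow. A \emph{run} starts from a state and a line, and applies the labels of the arrows it follows. At a test it follows $s^+$ if $y>0$ and $s^-$ if $y<0$; it is not defined if $y=0$. Its \emph{itinerary} is its sequence of arrows. It is \emph{$w$-confined} if $|y|,|\theta|<w$ throughout.

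A finite run keeps its itinerary under small changes of the labels and the initial line. For a given initial heading, only countably many initial heights lead to a test with $y=0$. We allow tests which compare $Y$ with a threshold $a$: compose the incoming labels with $S_{-a}$ and the outgoing ones with $S_a$.

\begin{lemma}\label{mirrors}
For every automaton there are $w>0$ and a neighborhood $\mathcal U$ of $F_1$ with the following property. For any labelling in $\mathcal U$ there is a finite system of disjoint spy mirrors in the plane such that every $w$-confined run is traced by a billiard orbit. This orbit has a bounded number of collisions per arrow, and its code determines the itinerary.
\end{lemma}

\begin{proof}
Place the states at distinct points $p_s$ of the form $(j,j)$, $j\in\Z$. Give each the frame with origin $p_s$ and axis pointing east.

We draw each arrow $e$ from $s$ to $s'$ as a broken line from $p_s$ to $p_{s'}$. Its first segment has length $1/4$, and goes north if $e=s^+$ and east otherwise. Its last segment goes east from a point $Z_e$ within $1/4$ of $p_{s'}$, the points $Z_e$ being distinct. Join these segments through one further corner if $e=s^+$, and through two otherwise. Choose the further corners one at a time, off all lines through two points already chosen. Leave one corner of each arrow to the end and choose it on an ellipse, so that all the broken lines have the same large length. Rescale to make this length $1$. If $p_s$ is counted as a corner of $s^+$, every broken line has four corners.

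At each corner put a short mirror reflecting the incoming direction into the outgoing one. The mirror is centered at the corner, except at a test $p_s$, where it starts at $p_s$ and extends to the north-east. A nearby eastbound line hits this last mirror exactly when its height is positive. The only other mirrors met by a broken line are those at points $Z_{e'}$ on its last segment. It arrives at their transparent faces, because the normals of their reflecting faces have positive eastward component. By unfolding, these mirrors implement the labelling in which every label is $F_1$.

Turning a mirror about its corner composes the label with a rotation about the corresponding point of the unfolded segment. Moving it parallel to itself composes the label with a translation which is not perpendicular to that segment. Two such rotations and one such translation span the Lie algebra of $G$. So every label near $F_1$ is obtained by moving slightly the two mirrors which follow the first segment of the arrow. These mirrors belong to no other arrow. For small $w$ and $\mathcal U$, the orbits of confined runs stay close to the broken lines and meet the same mirrors.
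\end{proof}

\subsection{An automaton which reads digits}\label{reader}
A \emph{counter machine} has a finite control and finitely many nonnegative integer counters, which it can increase by one, decrease by one, or test for zero. We use two known facts.

\begin{itemize}
\item[(A)] Sums and products of lists of binary integers, and integer parts of quotients, are computable by a deterministic Turing machine in space logarithmic in the length of the input \cite{CDL,HAB}. A composition of finitely many functions computable in logarithmic space is again computable in logarithmic space.
\item[(B)] A Turing machine which uses space $S$ can be simulated by a counter machine whose counters stay below $2^{O(S)}$ \cite{FMR}.
\end{itemize}

Let $M\ge5$ and $1\le\nu\le M$ be integers. Put $B=M^\nu$, let $u$ be the small positive angle with $4\sin^2u=1/B$, and put
$$\delta_j=B^{-j}\cos((2j+1)u),\qquad 1\le j\le M .$$
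The next lemma writes these exponentially small numbers as short sums.

\begin{lemma}\label{digits}
There are integers $D_{j,k}$, $0\le k\le2j$, with $|D_{j,k}|\le4B$ and
$$\sum_kD_{j,k}\cos((2k+1)u)=\delta_j .$$
Given $M,\nu,j,k$ and $i\le\nu$ in unary, the sign of $D_{j,k}$ and the $i$-th digit of $|D_{j,k}|$ in base $M$ are computable in space $O(\log M)$, with an absolute constant.
\end{lemma}

\begin{proof}
Let $\tau(z)=2-z-z^{-1}$ and $\lambda=e^{2iu}$, so that $\tau(\lambda)=1/B$. The Laurent polynomial $V=\sum_{i=0}^{j-1}B^{i-j}\tau^i$ satisfies $(1-B\tau)V=B^{-j}-\tau^j$. Taking integer and fractional parts coefficient by coefficient, put
$$D_j=\tau^j+(1-B\tau)\lfloor V\rfloor=B^{-j}-(1-B\tau)\{V\}.$$
The first expression shows that $D_j$ has integer coefficients and exponents in $[-j,j]$. The second shows that the coefficients are at most $4B$ in absolute value and that $D_j(\lambda)=B^{-j}$. Let $D_{j,k}$ be the coefficient of $z^k$ in $z^jD_j$. The required identity is the real part of $e^{iu}\lambda^jD_j(\lambda)=e^{iu}\lambda^jB^{-j}$.

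The coefficient of $z^k$ in $\tau^i$ is $(-1)^k\binom{2i}{i+k}$. So the sign and digits are obtained by a fixed number of stages of sums, products and quotients, applied to lists of total length $M^{O(1)}$. Fact (A) applies.
\end{proof}

\begin{proposition}\label{model}
There are an automaton $\M$, all of whose states are tests, and an integer $C_1$ with the following property. Let $L,\varepsilon>0$, and let $\mathcal W$ be a neighborhood of $F_L$. For every large $M$ there is a labelling of $\M$ in $\mathcal W$ which has $2^M$ $\varepsilon$-confined runs of $M^{C_1}$ arrows, starting from one state and having different itineraries.
\end{proposition}

\begin{proof}
\emph{The program.} Consider a counter machine with counters $c_0,\dots,c_{m-1}$ and extra commands \textsc{read} and \textsc{write}$(i,\pm)$, for $0\le i\le\nu$. It starts with $M$ and $\nu$ in two counters. For $j=1,\dots,M$ it does the following.
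\begin{itemize}
\item It obtains a sign $\chi_j$ from \textsc{read}.
\item For each $k\le2j$ and $i\le\nu$, it issues \textsc{write}$(i,-\chi_j\operatorname{sign}D_{j,k})$ as many times as the $i$-th digit of $|D_{j,k}|$. While doing so it holds $k$ in $c_0$.
\end{itemize}
By Lemma \ref{digits} and fact (B), this can be done with all counters below $N=M^{C_0}$, where the integers $m$ and $C_0$ do not depend on $\nu$. Put $H=2N^m$, and fix $\nu$ so large that $H^4u^2\to0$ as $M\to\infty$. The machine halts and so never repeats a configuration. Hence it executes $O(H)$ instructions.

\smallskip
\emph{Rounds.} The automaton advances by $F_L$ between consecutive times. At odd times it tests the height, and turns by $-2u$ if it is positive and by $2u$ if it is negative. At even times it makes a threshold test and remembers the result, but does not turn.

Start at time $0$ with a line $(y,hu)$, where $h$ is odd, $0<h<H$ and $|y|\le Lu/H$. First replace $\sin\theta$ by $\theta$ and $y$ by $0$. In units of $u$, the headings during the first $4h$ advances are then
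$$h;\quad h-2,\,h-2;\quad\dots;\quad-h,\,-h;\quad\dots;\quad h-2,\,h-2;\quad h .$$
In units of $Lu$, the height is at least $h$ at the first $h$ odd times, at most $-h$ at the next $h$ odd times, and equal to $2h-2$ at time $2$. The true heights and intercepts differ from these by $O(|y|+LH^4u^3)=o(Lu)$. So the true run has the same headings. Each heading occurs as often as its negative, and therefore the line at time $4h$ is \emph{exactly} $(y,hu)$. We call these $4h$ steps a \emph{round}.

The automaton recognizes the end of the round at time $4h+1$, when a positive height follows a negative one. It can then apply $F_LgF_L^{-1}$, which has the effect of having applied $g$ at time $4h$. We take for $g$ a small shift, or a turn by an even multiple of $u$ which keeps the heading positive. The present time then serves as time $1$ of the next round. Thus one round can perform any one of the following operations:
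\begin{itemize}
\item compare $h$ with a constant, by the test at time $2$;
\item compare the intercept $Y$ of $(y,hu)$ with a constant, by the test at time $4h$;
\item add an even constant to $h$, leaving $y$ unchanged;
\item add $a\cos(hu)$ to $y$, for a constant $a$.
\end{itemize}
These constants enter the labels but not the graph.

\smallskip
\emph{Counters.} Store the counters as $h=1+2\sum c_iN^i$. Increasing or decreasing a counter takes one round. Put $\alpha=Lu/H^2$, and suppose that $|y|\le\alpha/4$. The following routine $\Pi_i$ temporarily removes the counters of index at least $i$ from $h$.
\begin{enumerate}
\item While $h>2N^i$, shift by $\alpha$ and then subtract $2N^i$ from $h$.
\item Perform one operation.
\item While $Y>\alpha/2$, add $2N^i$ to $h$ and then shift by $-\alpha$.
\end{enumerate}
The operation in (2) will be a comparison, or a shift small enough to respect the bound $\alpha/4$. Since $\cos(hu)$ is close to $1$, we have $Y>\alpha/2$ exactly as long as some shift from (1) has not been undone. Each shift is undone at the heading at which it was made. So (1) and (3) cancel exactly. The routine takes $O(H)$ rounds, and $|y|\le H\alpha=Lu/H$ throughout.

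To test $c_i$ for zero, run $\Pi_{i+1}$ and compare $h$ with $2N^i$. To perform \textsc{write}$(i,\pm)$, run $\Pi_1$ and shift by $\pm\sigma M^i$, where $\sigma>0$ is a constant. This adds exactly $\pm\sigma M^i\cos((2c_0+1)u)$ to $y$. To perform \textsc{read}, compare $Y$ with $0$. Choose $\sigma$ so small that $\sigma$ plus the sum of the absolute values of all written amounts is less than $\alpha/4$. After the program halts, the automaton performs idle rounds.

\smallskip
\emph{The runs.} For any signs $\chi_1,\dots,\chi_M$, start with $y=\sigma\sum_j\chi_j\delta_j$. We have $\delta_j>\sum_{j'>j}\delta_{j'}$. By induction and Lemma \ref{digits}, the $j$-th \textsc{read} returns $\chi_j$, and the commands which follow it subtract exactly $\sigma\chi_j\delta_j$ from $y$. A slight change of the initial height avoids equality in the tests whose results are not used. We obtain $2^M$ runs whose itineraries separate within $O(H^3)\le M^{C_1}$ arrows.

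All turns and headings are $O(Hu)$, and all shifts, thresholds and heights are $O(LH^2u)$. These tend to $0$. So for large $M$ the labels lie in $\mathcal W$ and the runs are $\varepsilon$-confined.
\end{proof}

\subsection{Small turns}\label{turn}
We now describe a piece of an automaton, which we call a \emph{turner}. Fix a small $\rho>0$. The parameter of a turner is $\xi=(U_0,U_1,U_2,a)$, where $a$ is close to $\rho$ and the $U_i$ are much smaller than $\rho$. Each arrow advances by $F_1$, after any shift or turn that it performs. There are two subroutines.

The subroutine \textsc{sign} alternately tests $Y>\rho$ and $Y<-\rho$ until one test succeeds, and then shifts by $-\rho$ or $\rho$ respectively. If it is entered with $|Y|<\rho$ and $\theta\neq0$, it reports the sign of $\theta$, whatever the height. After the shift, $|Y|\le2|\tan\theta|$.

The subroutine \textsc{count} is entered directly after a positive answer of \textsc{sign}, so with $0<Y\le3\tan\theta$. It tests $Y>a$ until this succeeds, and then shifts by $-a$. It keeps the number of failures modulo $20$, and answers \emph{continue} if the residue is less than $10$ and \emph{exit} otherwise. The number of failures is within $3$ of $a\cot\theta$. So the answer is \emph{continue} on $\C_a$ and \emph{exit} on $\E_a$, where
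$$\C_a=\{\theta>0:a\cot\theta\in(4,6)+20\Z\},\quad \E_a=\{\theta>0:a\cot\theta\in(14,16)+20\Z\}.$$

Write the heading at the initial state of the turner as $x-U_1$, and call $x$ the \emph{position}. The turner calls \textsc{sign}.
\begin{itemize}
\item If the answer is positive, it calls \textsc{count}. On \emph{exit} it leaves the turner. On \emph{continue} it turns by $-U_1$ and returns to the initial state.
\item If the answer is negative, it turns by $U_1-U_2$ and calls \textsc{sign} again. It then turns by $-U_1$ or $U_0-U_1$, according as the new answer is positive or negative, and returns to the initial state.
\end{itemize}
We always enter with $|y|<\rho/2$ and $0<x<U_0$. Each subroutine leaves an intercept of size $O(U_0)$, so every call of \textsc{sign} is legitimate. Until exit, the position moves by the map $f_0$, where
$$f_i(x)=\begin{cases}
x-U_{i+1}&\text{on branch 1: } U_{i+1}<x<U_i,\\
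x-U_{i+2}&\text{on branch 2: } U_{i+2}<x<U_{i+1},\\
x+U_i-U_{i+2}&\text{on branch 3: } 0<x<U_{i+2}.
\end{cases}$$
A step on branch 1 of $f_0$ calls \textsc{count} at the heading $f_0(x)$. The other steps do not call it.

Up to orientation and scale, these are the maps studied in \cite{BT}, and we use the induction from that paper. Suppose that $U_i>U_{i+1}>U_{i+2}>U_{i+3}>0$ and
\begin{equation}\label{rec}
U_i=k_iU_{i+1}+U_{i+2}-U_{i+3}
\end{equation}
for a positive integer $k_i$. Branch 3 of $f_i$ sends $x$ to $x-U_{i+3}+k_iU_{i+1}$. It follows that $f_{i+1}$ is the first return map of $f_i$ to $(0,U_{i+1})$, and that its branches expand into branches of $f_i$ by
\begin{equation}\label{sub}
1\to2,\qquad2\to3\,1^{k_i},\qquad3\to3\,1^{k_i-1}.
\end{equation}
We will always have $k_i=2$ for even $i$. For even $i$ put
$$I_i=[U_{i+1}-U_{i+2},\,U_{i+1}+U_{i+2}].$$
The \emph{special branch} of $f_i$ is branch 1 if $i$ is even and branch 2 if $i$ is odd.

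\begin{lemma}\label{calls}
Suppose that $U_0>\dots>U_{i+2}>0$, that \eqref{rec} holds for all indices less than $i$, and that $k_{i'}=2$ for even $i'<i$. Expand a step of $f_i$ from $x$ into steps of $f_0$.
\begin{enumerate}
\item Every call of \textsc{count} is at a heading in some $I_{i'}$ with $i'<i$ even, with one exception: on the special branch, the last step makes a call at $f_i(x)$.
\item Let $x$ be the left endpoint of the special branch plus $t$, so that $f_i(x)=t$. Then the last step starts at $U_1+t$. As $t\downarrow0$, the starting points of the other steps tend to interior points of branches of $f_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are clear for $i=0$. We pass from $i$ to $i+1$ by \eqref{sub}.

Let $i$ be odd. The special branch of $f_{i+1}$ is the special branch of $f_i$, and the other branches of $f_{i+1}$ do not use it. So both statements persist.

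Let $i$ be even. Branches 1, 2, 3 of $f_{i+1}$ expand to $2$, $311$, $31$. In the last two words, the first letter $1$ makes its exceptional call at $x+U_{i+1}-U_{i+3}$, which lies in $I_i$. The second letter $1$ in $311$ makes its exceptional call at $f_{i+1}(x)$. This proves (1). For $x=U_{i+3}+t$, the three steps of $f_i$ start at $U_{i+3}+t$, $2U_{i+1}+t$ and $U_{i+1}+t$. The first two tend to interior points of branches of $f_i$, and the inductive hypothesis applies to the third. This proves (2).
\end{proof}

We call a pair $(\xi,x)$ \emph{ready} if for some even $j$ the following three conditions hold.
\begin{itemize}
\item[(R1)] There are positive integers $k_0,\dots,k_j$, with $k_i=2$ for even $i$, such that the numbers defined by \eqref{rec} satisfy
$$U_0>\dots>U_{j+1}>0=U_{j+2}=U_{j+3}.$$
\item[(R2)] $I_i\subset\C_a$ for all even $i\le j$.
\item[(R3)] The $f_0$-orbit of $x$ reaches $(0,U_{j+1})$, and all calls of \textsc{count} on the way are at headings in $\C_a$.
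\end{itemize}
For fixed $\xi$, readiness is an open condition on $x$. The next lemma says that after a small perturbation a turner releases a line with any prescribed small heading, and is ready to be used again.

\begin{lemma}\label{turner}
Let $(\xi,x)$ be ready and let $|y|<\rho/4$. Arbitrarily close to $(\xi,x,y)$ there is a triple $(\xi^*,x^*,y^*)$ which has the following property for some $\gamma>0$. Let $\kappa>0$ be irrational. For small $t>0$ there are $\xi_t$ and $y_t$, tending to $\xi^*$ and $y^*$ as $t\to0$, such that:
\begin{enumerate}
\item for the parameter $\xi_t$, the run which enters with height $y_t$ and position $x^*+t$ leaves the turner with heading $t$, height $O(t)$ and total length $(\gamma+o(1))/t$;
\item the pair $(\xi_t,\,x^*+t-\kappa t)$ is ready.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be as in the definition of readiness, and take a large integer $k$. Keep $U_{j+1}$, and put
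$$U_{j+3}=\frac{U_{j+1}}{2k+1},\qquad U_{j+2}=2U_{j+3},\qquad k_{j+1}=k,\qquad k_{j+2}=2 .$$
Recompute $U_j,\dots,U_0$ from \eqref{rec}. They tend to their old values as $k\to\infty$. Relation \eqref{rec} also gives $U_{j+4}=U_{j+5}=0$. Change $a$ by $O(U_{j+3})$ so that $U_{j+3}\in\C_a$. For large $k$ the inclusions in (R2) and the finite orbit in (R3) persist. So the new parameter $\xi^*$ satisfies (R1) and (R2) with $j+2$ in place of $j$.

Move $x$ by at most $U_{j+3}$ to a point $x^*$ whose orbit reaches $(0,U_{j+1})$ at an odd multiple of $U_{j+3}$. Branch 1 of $f_{j+1}$ then brings this orbit down to $U_{j+3}$. By Lemma \ref{calls}(1), all calls of \textsc{count} up to this moment are at headings in $\C_a$. Hence, for $t'$ near $0$ and parameters with $a$ near its new value, the orbit of $x^*+t'$ reaches $U_{j+3}+t'$ without exit.

If $t'<0$, this point lies in $(0,U_{j+3})$, so the pair is ready. If $t'>0$, the special branch of $f_{j+1}$ leads on to $t'$, and the only call not covered by (R2) is the last one, at the heading $t'$. Thus the run exits with heading $t'$ if $t'\in\E_a$, and the pair is ready if $t'\in\C_a$.

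We now change $a$ by $O(t)$ so that $t\in\E_a$ and, if $\kappa<1$, also $(1-\kappa)t\in\C_a$. The first condition alone is clearly attainable. For the two together, note that adding $\zeta t$ to $a$ moves the point $(a\cot t,\ a\cot((1-\kappa)t))$ by $\zeta\,(1,\,1/(1-\kappa))+o(1)$, uniformly for bounded $\zeta$. The slope is irrational. So every segment of this direction and of a fixed sufficient length meets the box $(14.5,15.5)\times(4.5,5.5)$ modulo $20$. This defines $\xi_t$ and proves (2).

It remains to find the length. By Lemma \ref{calls}(2), the run with parameter $\xi^*$ and position $x^*$ arrives at the initial state with heading $0$ after finitely many calls of \textsc{sign}, all at nonzero headings. Choose $y^*$ near $y$ so that this finite run meets no test with equality. Let $Y_0\in(-\rho,\rho)$ be its final intercept. For small $t$, the run in (1) has the same initial itinerary and arrives with heading $t$ and intercept $Y_0+o(1)$. The last \textsc{sign} then contributes the length $(\rho-Y_0+o(1))/t$, and the last \textsc{count} contributes $(a+o(1))/t$. Take $\gamma=\rho-Y_0+a$, with $a$ as in $\xi^*$. Choose $y_t\to y^*$ outside the countable set of heights which lead to equality in a test.
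\end{proof}

\subsection{Simulation}\label{simul}
From the automaton $\M$ of Proposition \ref{model} we build a larger automaton $\widehat\M$.

Replace each state $s$ by two tests $s_0,s_1$ of the condition $Y>0$. On failure, each leads to the other with the label $F_1$. On success, $s_0$ leads into the \emph{track} of the arrow $s^+$, and $s_1$ into the track of $s^-$. The track of an arrow $e$ from $s$ to $s'$ consists of the following, in this order:
\begin{itemize}
\item an arrow with an arbitrary label, which we call a \emph{free arrow}, and a turner;
\item a second free arrow and a second turner;
\item an arrow labelled $F_1S_{-b_e}$;
\item a test of $Y>0$, which on failure applies $F_{\ell_e}$ and repeats, and on success applies $F_1S_{-b'_e}$ and leads to $s'_0$.
\end{itemize}
The \emph{parameter} of $\widehat\M$ consists of the parameters of all turners, the labels of all free arrows, and the numbers $b_e,b'_e,\ell_e$. It is \emph{ready} if each free arrow sends the line $(0,0)$ to a line of height less than $\rho/4$ in absolute value, whose position forms a ready pair with the parameter of the next turner.

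Take $w$ and $\mathcal U$ from Lemma \ref{mirrors} for $\widehat\M$. Choose $\rho$ small compared with $w$ and the size of $\mathcal U$, and then $U_1$ small compared with $\rho$. In every turner put $U_0=2U_1$ and $U_2=0$, and choose $a$ close to $\rho$ with $U_1\in\C_a$. Label the free arrows by $R_{-U_1/2}F_1$, and put $b_e=b'_e=\rho$ and $\ell_e=1$. This parameter is ready, with $j=0$. Let $\mathcal B_0$ be a small closed ball around it. For parameters in $\mathcal B_0$, all labels lie in $\mathcal U$. The runs constructed below have heights $O(\rho)$ and headings $O(U_1)$, so they are $w$-confined.

\begin{proposition}\label{stage}
Let $\mathcal V\subset\mathcal B_0$ be a neighborhood of a ready parameter. There are $L,\varepsilon,v,T>0$ and a neighborhood $\mathcal W$ of $F_L$ with the following property. For every labelling of $\M$ in $\mathcal W$, there is a ready parameter in the interior of $\mathcal V$ for which every $\varepsilon$-confined run of $\M$, starting at $s$ with the line $(y,\theta)$, is simulated by the run of $\widehat\M$ starting at $s_0$ with $(y,v+\theta)$. The latter follows the tracks of the arrows of the former, and uses at most $T$ arrows for each.
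\end{proposition}

\begin{proof}
Apply Lemma \ref{turner} to every turner and to the image of $(0,0)$ under the free arrow before it, choosing the starred triples very close to the given ones. Let $\gamma_e$ and $\gamma'_e$ be the constants of the two turners on the track of $e$. Choose $\Lambda$ so that all the numbers $\kappa_e$ defined by
$$\gamma_e\kappa_e+\gamma'_e+b_e+b'_e=\Lambda$$
are positive and irrational. Let $v>0$ be small and put $L=\Lambda/v$. All asymptotic statements below refer to $v\to0$.

Fix an arrow $e$ from $s$ to $s'$. Start at $s_0$ with the line $(0,v)$, and declare this first test a success if $e=s^+$ and a failure if $e=s^-$. In the second case the next test, at $s_1$, succeeds. In both cases the line enters the track of $e$ with heading $v$ and height $O(v)$. We adjust the track so that the line arrives at $s'_0$ as $(0,v)$, after a total length of exactly $L$.

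\smallskip
\emph{The turners.} Use Lemma \ref{turner} for the first turner with $t=v/\kappa_e$ and $\kappa=\kappa_e$, and for the second with $t=v$ and $\kappa=1/\kappa_e$. In each case the line reaches the free arrow with heading $\kappa t$ and height $O(v)$. Compose the label of that arrow with a turn and a shift, so that it sends this line to height $y_t$ and position $x^*+t$. This change is small, because the incoming line is close to $(0,0)$. The new label sends $(0,0)$ to position $x^*+t-\kappa t$, so the parameter is still ready. The line leaves the second turner with heading $v$ and intercept $Y_1=O(v)$. Its length so far is
$$L_1=(\gamma_e\kappa_e+\gamma'_e+o(1))/v .$$

\smallskip
\emph{The end of the track.} Let $X$ and $Z$ solve
$$Y_1+X\tan v-Z=0,\qquad X\cos v+Z\sin v=L-L_1 .$$
We need the remaining advances to add up to $X$ and the remaining shifts to add up to $-Z$. The equations give $Z=b_e+b'_e+o(1)$ and $X=(b_e+b'_e+o(1))/v$.

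Put $n_1=\lfloor b_e/(\ell_ev)\rfloor$, and let $n_2$ be an even integer within $1$ of $X-2-n_1\ell_e$. It is positive for small $v$. Now redefine, in this order,
$$\ell_e=\frac{X-2-n_2}{n_1},\qquad b_e=Y_1+\bigl(1+(n_1-\tfrac12)\ell_e\bigr)\tan v,\qquad b'_e=Z-b_e .$$
Each of the three numbers changes by $o(1)$. The line reaches the last test of the track with intercept $-(n_1-\frac12)\ell_e\tan v$, so that test fails exactly $n_1$ times. The line then reaches $s'_0$ with intercept $-n_2\tan v$. After $n_2$ more advances it is at $s'_0$ again, and equals $(0,v)$.

\smallskip
\emph{Conclusion.} We have found a path $W_e$ from $s_0$ to $s'_0$, the product of whose labels fixes $(0,v)$ and has length $L$ there. This product is therefore $R_vF_LR_{-v}$. No test on $W_e$ after the first is met with equality.

Fix $v$ so small that the new parameter lies in the interior of $\mathcal V$. For all nearby parameters, a line close to $(0,v)$ whose height has the sign of $e$ follows $W_e$. This determines $\varepsilon$ and $T$.

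The first free arrow of the track of $e$ occurs once in $W_e$ and in no other path $W_{e'}$. So for any $g_e$ close to $F_L$, a small change of its label makes the product along $W_e$ equal to $R_vg_eR_{-v}$. Small changes of free labels preserve readiness. This determines $\mathcal W$.
\end{proof}

\subsection{Construction of the table}\mbox{}

\begin{proofof}{Theorem \ref{lower}}
We construct closed balls $\mathcal B_0\supset\mathcal B_1\supset\cdots$ of parameters of $\widehat\M$, each centered at a ready parameter.

Given $\mathcal B_{J-1}$, apply Proposition \ref{stage} to it to obtain $L,\varepsilon,T$ and $\mathcal W$. Then apply Proposition \ref{model} with a large $M_J\ge\max(T,J)$. We obtain a ready parameter in the interior of $\mathcal B_{J-1}$ for which $\widehat\M$ has $2^{M_J}$ $w$-confined runs, starting from one state, whose itineraries separate within $M_J^{C_1+1}$ arrows. These finitely many finite runs persist on a small closed ball $\mathcal B_J\subset\mathcal B_{J-1}$ around that parameter.

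Take a parameter lying in all the balls, and realize it with mirrors by Lemma \ref{mirrors}. The mirrors and the orbit segments concerned lie in a bounded set, so after scaling they fit inside the given polygon. After a slight change of its initial height, each of these segments extends to an orbit which is never discarded.

For large $J$, the codes of the $2^{M_J}$ orbits of stage $J$ separate within $n_J=M_J^{C_1+2}$ letters. Hence
$$p(n_J)\ge2^{M_J}=2^{\,n_J^{c}},\qquad c=\frac1{C_1+2},$$
and $n_J\to\infty$.
\end{proofof}

\end{document}
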